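\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hhat}{{\hat h}}
\newcommand{\lhat}{{\hat\lambda}}
\newcommand{\Bern}{\mathsf{B}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[A Function Field Lehmer Estimate via $2$-Isogenies]
{A Short Proof of a Lehmer-Type Height Bound for Elliptic Curves Over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a non-isotrivial elliptic curve over a one-variable function
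field $\FF$ whose constant field is algebraically closed and of
characteristic not~$2$, and let $P$ be a non-torsion point of degree $D$
over~$\FF$. By comparing $P$ with its images under the three isogenies of
degree~$2$, we give a short proof that
\[
\hhat_{E/\FF}(P)\ge\frac{1}{768\cdot h_\FF(j_E)\cdot D^2}.
\]
This contains a theorem of Silverman. A few additional lines lower the
exponent of $D$ from $2$ to $4/3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lehmer's problem asks whether the height of a non-torsion point of
degree~$D$ is bounded below by a constant multiple of $1/D$. For the
multiplicative group over $\QQ$, Dobrowolski~\cite{Dob} obtained the bound
$D^{-1-o(1)}$. For a fixed elliptic curve over a number field, the
available estimates include
\begin{align*}
\hhat(P)&\ge D^{-3-o(1)} &&\text{for every curve~\cite{Masser},}\\
\hhat(P)&\ge D^{-2-o(1)} &&\text{for non-integral $j$-invariant~\cite{HS90},}\\
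\hhat(P)&\ge D^{-15/8-o(1)} &&\text{under the same hypothesis~\cite{David},}\\
\hhat(P)&\ge D^{-1-o(1)} &&\text{for CM curves~\cite{Laurent}.}
\end{align*}
A recent preprint~\cite{Mello} extends the last of these to curves with a
supersingular prime.

Our subject is the same problem over function fields, in the following
setting.
\begin{equation}\label{eqn:setting}
\framebox{\begin{tabular}{c@{\quad}l}
$k$ & an algebraically closed field of characteristic not $2$.\\
$\FF$ & a function field in one variable over $k$.\\
$E/\FF$ & an elliptic curve whose $j$-invariant $j_E$ is not in $k$.\\
$\KK/\FF$ & a finite extension, possibly inseparable, of degree $D$.\\
$h_\FF,\ \hhat_{E/\FF}$ & the Weil and canonical heights, normalized over $\FF$.
\end{tabular}}
\end{equation}
Assuming also that the characteristic is not $3$, Silverman~\cite{Sil24}
proved that non-torsion points $P\in E(\KK)$ satisfy
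\begin{equation}\label{eqn:silverman}
\hhat_{E/\FF}(P)\ge\frac{1}{10500\cdot h_\FF(j_E)^2\cdot D^2},
\end{equation}
and that $10500$ may be replaced by $4108$ once
$h_\FF(j_E)^{3/2}D\ge50000$. Since $h_\FF(j_E)$ is a positive integer,
either part of the next theorem implies both assertions.

\begin{theorem}\label{thm:main}
In the setting~\eqref{eqn:setting}, every non-torsion point $P\in E(\KK)$
satisfies
\begin{align*}
\textup{(a)}\qquad \hhat_{E/\FF}(P)&\ge\frac{1}{768\cdot h_\FF(j_E)\cdot D^2},\\
\textup{(b)}\qquad \hhat_{E/\FF}(P)&\ge\frac{1}{1728\cdot h_\FF(j_E)^{1/3}\cdot D^{4/3}}.
\end{align*}
\end{theorem}

Both parts come from an estimate that does not mention $D$. At a pole $w$
of $j_E$ in $\KK$, Tate's uniformization represents $P$ by an element
$u\in\bar\KK_w^*/q^\ZZ$. We put $t_w(P)=\ord_w(u)/\ord_w(q)\in\RR/\ZZ$,
which is well defined up to sign.

\begin{theorem}\label{thm:r}
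In the setting~\eqref{eqn:setting}, let $P\in E(\KK)$ be non-torsion, and
let $r$ be the number of elements of the set
\[
Z(P)=\bigl\{\pm t_w(P),\ \pm2t_w(P) : \text{$w$ a pole of $j_E$ in $\KK$}\bigr\}
\subset\RR/\ZZ.
\]
Then
\[
\hhat_{E/\FF}(P)\ge\frac{h_\FF(j_E)}{48\,r^2}.
\]
\end{theorem}

The proof of~\eqref{eqn:silverman} in~\cite{Sil24} follows Hindry and
Silverman~\cite{HS90}. It sums local heights over the differences of a
large set of small points. The diagonal must be omitted from this sum, and
the resulting loss is overcome by combining Fourier averaging, a pigeonhole
argument, and an extremal inequality for ramification indices. This gives a
bound for the number of small points, from which~\eqref{eqn:silverman}
follows after a numerical optimization.

We use none of these steps. In particular, we neither use nor reprove the
counting theorem of~\cite{Sil24}, and we need no analysis of additive
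fibers. The idea is that all non-isotrivial elliptic curves are base
changes, up to twist, of a single curve over the $j$-line. So $P$ and its
image under a $2$-isogeny may be regarded as two algebraic points on one
curve. Their heights differ, so their sets of conjugates are disjoint, and
when we take differences between the two sets there is no diagonal to omit.
Adding the inequalities obtained from the three $2$-isogenies and
completing a square gives Theorem~\ref{thm:r}.

\begin{remark}
Several ingredients are borrowed. The positivity of the second Bernoulli
polynomial as a kernel on $\RR/\ZZ$ was applied to canonical heights by
Hindry and Silverman~\cite{HS88,HS90}, and Baker and Petsche~\cite{BP}
interpreted the resulting sums as discrepancies. Comparing the conjugates
of a point with those of its image under a map that multiplies heights is
the device of Dobrowolski~\cite{Dob} and Laurent~\cite{Laurent}, who use
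lifts of Frobenius. The step that we have not found in earlier work on this
problem is the use of the Hecke correspondence $T_2$ in that role.
\end{remark}

\begin{remark}
The preprint~\cite{Pacheco} states a lower bound of order $1/D$ with a very
short proof. However, the proof of its Proposition~3.2 uses at all places a
subset that the pigeonhole principle selects for one place. That
proposition would bound the order of every torsion subgroup by $24$, which
fails as soon as the $5$-torsion is rational. The recent bounds of
Lang--Silverman type in~\cite{GG,LY} concern a different kind of
uniformity, in which the field is fixed and the abelian variety varies.
\end{remark}

Sections~\ref{sec:notation} and~\ref{sec:tate} fix notation and recall the
classical facts that we use. Section~\ref{sec:two} proves an inequality for
two points of different heights, and Section~\ref{sec:isog} computes the
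effect of the $2$-isogenies. These are combined in
Section~\ref{sec:proofs}.

\section{Notation}\label{sec:notation}

All function fields are in one variable over $k$, and all elliptic curves
over them have non-constant $j$-invariant. For a place $w$ of a function
field $\KK$, the valuation $\ord_w$ maps $\KK^*$ onto $\ZZ$, and we extend
it to an algebraic closure $\bar\KK_w$ of the completion. The height
$h_\KK(\alpha)$ of $\alpha\in\KK$ is its number of poles, counted with
multiplicity. For an elliptic curve $E/\KK$ and $P\in E(\KK)$ we
set\footnote{The limit displayed in~\cite{Sil24} has no factor $\frac12$.
Omitting it doubles the canonical height, so our lower bounds hold under
either convention.}
\[
\hhat_{E/\KK}(P)=\frac12\lim_{n\to\infty}4^{-n}h_\KK\bigl(x(2^nP)\bigr),
\qquad
\eta(P)=\frac{\hhat_{E/\KK}(P)}{h_\KK(j_E)}.
\]
Thus $\eta$ is a quadratic form on $E(\KK)$. In the
setting~\eqref{eqn:setting} we have $h_\FF=h_\KK/D$ and
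$\hhat_{E/\FF}=\hhat_{E/\KK}/D$, so also
$\eta(P)=\hhat_{E/\FF}(P)/h_\FF(j_E)$.

To each pole $w$ of $j_E$ we attach its order and a weight,
\[
n_w=-\ord_w(j_E),\qquad \rho_w=\frac{n_w}{h_\KK(j_E)},
\qquad\text{so that}\quad\sum_w\rho_w=1.
\]
Sums over $w$ run over these poles unless we say otherwise.

Let $\Bern_1$ and $\Bern_2$ be the functions on $\RR/\ZZ$ given for
$0\le z<1$ by
\[
\Bern_1(z)=z-\tfrac12,\qquad \Bern_2(z)=z^2-z+\tfrac16.
\]
Note that $\Bern_2$ is even. We write $\langle\,\cdot\,,\cdot\,\rangle$ and
$\|\cdot\|$ for the inner product and norm of $L^2(\RR/\ZZ)$. For
$a\in\RR/\ZZ$ we define the sawtooth function
\[
S_a(z)=S_{-a}(z)=\tfrac12\bigl(\Bern_1(z-a)+\Bern_1(z+a)\bigr).
\]
It has slope $1$ away from $\pm a$, and
\begin{align}
\langle S_a,S_b\rangle&=\tfrac14\bigl(\Bern_2(a+b)+\Bern_2(a-b)\bigr),
\label{eqn:inner}\\
S_{2a}(2z)&=S_a(z)+S_a(z+\tfrac12).\label{eqn:double}
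\end{align}
Indeed, \eqref{eqn:inner} follows from the computation, for $0\le c\le1$,
\[
\int_0^1\Bern_1(z)\Bern_1(z-c)\,dz
=\frac1{12}+\int_0^c\bigl(z-\tfrac12\bigr)\,dz=\frac12\Bern_2(c),
\]
and~\eqref{eqn:double} follows from
$\Bern_1(2z)=\Bern_1(z)+\Bern_1(z+\frac12)$.

\section{Tate Curves and Local Canonical Heights}\label{sec:tate}

We write $E_q$ for the Tate curve with parameter $q$. Its group of points
over a complete field $L$ containing $q$ is $L^*/q^\ZZ$, compatibly with
extensions of $L$.

\begin{theorem}[Tate, N\'eron]\label{thm:tate}
Let $E$ be an elliptic curve over a function field~$\KK$.
\begin{itemize}
\item[(a)] At a pole $w$ of $j_E$ there is a unique $q\in\KK_w^*$ with
$\ord_w(q)>0$ and $j(E_q)=j_E$, and it satisfies $\ord_w(q)=n_w$. There is
an isomorphism $E\cong E_q$, unique up to sign, defined over an extension
of $\KK_w$ of degree at most $2$.
\item[(b)] If two Tate parameters satisfy $q^m=(q')^n$ with $m,n\ge1$, then
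$u\mapsto u^m$ induces an isogeny $E_q\to E_{q'}$ of degree $mn$.
\item[(c)] Suppose that $E/\KK$ is semistable and that $O\ne P\in E(\KK)$.
Then $\hhat_{E/\KK}(P)$ is the sum, over all places, of local heights
$\lhat_w(P)$. At a place of good reduction, $\lhat_w(P)\ge0$. At a pole of
$j_E$, if $P$ corresponds to $u$ under~\textup{(a)}, then
\[
\lhat_w(P)\ge\frac{n_w}{2}\,\Bern_2\left(\frac{\ord_w(u)}{\ord_w(q)}\right).
\]
\end{itemize}
\end{theorem}

\begin{proof}
For (a) and (b), see~\cite{Tate}, together with~\cite[X~\S5]{AEC} for
twists. For (c), see~\cite[Theorems~VI.2.1, VI.4.1, VI.4.2]{ATAEC}. Over
function fields of any characteristic, (c) is also contained in the height
formula of~\cite[Theorem~8.6 and~(8.16)]{Shioda}.
\end{proof}

\begin{definition}
Fixing an isomorphism as in Theorem~\ref{thm:tate}(a) at each pole $w$ of
$j_E$, we obtain homomorphisms
\begin{equation}\label{eqn:tw}
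t_w:E(\KK)\longrightarrow\tfrac{1}{2n_w}\ZZ/\ZZ,\qquad
t_w(P)=\frac{\ord_w(u)}{\ord_w(q)}.
\end{equation}
The \emph{profile} of $P\in E(\KK)$ is the function
\[
f_P=\sum_w\rho_w\,S_{t_w(P)}\in L^2(\RR/\ZZ).
\]
It does not depend on the chosen isomorphisms, since $S_a=S_{-a}$.
\end{definition}

\begin{remark}[Change of field]\label{rem:invariance}
Let $\iota:\KK\to\LL$ be any $k$-embedding of function fields, and use it
to transport $E$ and $P$ to $\LL$. Heights are multiplied by
$[\LL:\iota\KK]$. If $w'$ lies over the pole $w$ with ramification index
$e$, then
\begin{equation}\label{eqn:basechange}
n_{w'}=e\,n_w\qquad\text{and}\qquad t_{w'}(\iota P)=\pm t_w(P).
\end{equation}
The indices above $w$ add up to $[\LL:\iota\KK]$, whether or not the
extension is separable~\cite[Proposition~II.2.6]{AEC}, so
$\sum_{w'\mid w}\rho_{w'}=\rho_w$. Hence the three quantities
\[
\eta(P),\qquad f_P,\qquad \sum_w\rho_w\Bern_2\bigl(t_w(P)\bigr)
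\]
are unchanged by $\iota$. They are also unchanged by isomorphisms of the
pair $(E,P)$.
\end{remark}

\begin{corollary}\label{cor:local}
Every non-zero point $P\in E(\KK)$ satisfies
\begin{equation}\label{eqn:local}
\eta(P)\ge\frac12\sum_w\rho_w\Bern_2\bigl(t_w(P)\bigr).
\end{equation}
If $P$ is non-torsion, then $\eta(P)>0$.
\end{corollary}

\begin{proof}
By Remark~\ref{rem:invariance} we may extend $\KK$ so that $E$ is
semistable, and then~\eqref{eqn:local} is Theorem~\ref{thm:tate}(c). If $P$
is non-torsion, choose $m\ge1$ with $t_w(mP)=0$ for every pole $w$.
Then~\eqref{eqn:local} gives $m^2\eta(P)=\eta(mP)\ge\frac1{12}$.
\end{proof}

\section{A Height Inequality for Points on Two Curves}\label{sec:two}

\begin{lemma}\label{lem:two}
Let $P$ and $P'$ be points on elliptic curves $E$ and $E'$ over function
fields. If $\eta(P)\ne\eta(P')$, then
\[
\eta(P)+\eta(P')\ge\langle f_P,f_{P'}\rangle.
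\]
\end{lemma}

\begin{proof}
Let $T$ be an indeterminate, and let $E_0/k(T)$ be an elliptic curve with
$j$-invariant $T$. Choose a $k$-embedding of the field of $(E,P)$ into
$\overline{k(T)}$ that sends $j_E$ to $T$, and a $k$-embedding of the field
of $(E',P')$ that sends $j_{E'}$ to $T$. Both curves become isomorphic to
$E_0$ over $\overline{k(T)}$; see~\cite[Proposition~III.1.4]{AEC}. By
Remark~\ref{rem:invariance}, we may therefore assume that
$P,P'\in E_0(\LL)$ for a finite normal extension $\LL/k(T)$.

Let $G=\Aut\bigl(\LL/k(T)\bigr)$. For $\sigma\in G$, let $w\sigma$ denote
the place with valuation $\ord_w\circ\,\sigma$.
Remark~\ref{rem:invariance} with $\iota=\sigma$ shows that the point
$Q=\sigma P'\in E_0(\LL)$ satisfies
\[
\eta(Q)=\eta(P')\qquad\text{and}\qquad t_w(Q)=\pm t_{w\sigma}(P').
\]
In particular $\eta(Q)\ne\eta(P)$, so $P\pm Q\ne O$. The parallelogram law,
\eqref{eqn:local}, and~\eqref{eqn:inner} give in turn
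\begin{align*}
\eta(P)+\eta(P')&=\tfrac12\eta(P+Q)+\tfrac12\eta(P-Q)\\
&\ge\frac14\sum_w\rho_w\Bigl(\Bern_2\bigl(t_w(P)+t_w(Q)\bigr)
   +\Bern_2\bigl(t_w(P)-t_w(Q)\bigr)\Bigr)\\
&=\sum_w\rho_w\bigl\langle S_{t_w(P)},\,S_{t_{w\sigma}(P')}\bigr\rangle.
\end{align*}
The poles of $T$ in $\LL$ lie over a single place of $k(T)$. Since
$\LL/k(T)$ is normal, $G$ permutes them
transitively~\cite[Theorem~9.3]{Mat}, and so their weights are equal. Hence
for each $w$, the average of $S_{t_{w\sigma}(P')}$ over $\sigma\in G$ is
$f_{P'}$. Averaging the displayed inequality over $G$ proves the lemma.
\end{proof}

\section{The Three Isogenies of Degree Two}\label{sec:isog}

\begin{lemma}\label{lem:isog}
Suppose that $E[2]\subset E(\KK)$, and let $E_1,E_2,E_3$ be the quotients
of $E$ by its three subgroups of order $2$. Let $P\in E(\KK)$, and let
$P_i\in E_i(\KK)$ be its images.
\begin{itemize}
\item[(a)] For each $i$ we have $h_\KK(j_{E_i})=h_\KK(j_E)$ and
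$\eta(P_i)=2\eta(P)$.
\item[(b)] We have $f_{P_1}+f_{P_2}+f_{P_3}=2f_P+f_{2P}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a)\enspace This is well known (see~\cite{GP} for general isogenies), and
it can be read off from the equations
\[
E:y^2=x^3+ax^2+bx,\qquad E_i:Y^2=X^3-2aX^2+(a^2-4b)X,
\]
in which the isogeny has $X=x+a+b/x$; see~\cite[Example~III.4.5]{AEC}. Here
$a\ne0$ because $j_E\notin k$. Putting $c=4b/a^2$, we have
\[
j_E=J(c)\quad\text{and}\quad j_{E_i}=J(1-c),\qquad\text{where}\quad
J(z)=\frac{64(4-3z)^3}{z^2(1-z)}\in k(z).
\]
So both $j$-invariants have height $\deg(J)\,h_\KK(c)$. Since $X$ is a
rational function of degree $2$ in $x$, we have
$h_\KK(X)=2h_\KK(x)+O(1)$ on $E(\KK)$, and therefore
$\hhat_{E_i/\KK}(P_i)=2\hhat_{E/\KK}(P)$.

(b)\enspace Let $w$ be a pole of $j_E$. The points of order $2$ in
$\bar\KK_w^*/q^\ZZ$ are $-1$ and $\pm\sqrt q$. By
Theorem~\ref{thm:tate}(b), the three quotients are, in some order, the
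following Tate curves.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}\hline
\text{kernel generator}&\text{isogeny}&\text{parameter}
 &-\ord_w(j_{E_i})&\pm t_w(P_i)\\ \hline
-1&u\mapsto u^2&q^2&2n_w&t_w(P)\\
\sqrt q&u\mapsto u&\sqrt q&n_w/2&2t_w(P)\\
-\sqrt q&u\mapsto u&-\sqrt q&n_w/2&2t_w(P)\\ \hline
\end{array}
\]
Summed over $w$, the fourth column totals $3h_\KK(j_E)$, so by (a) the
$j_{E_i}$ have no other poles. Using (a) again for the denominators of the
weights, we find that
\[
\sum_{i=1}^3f_{P_i}
=\frac1{h_\KK(j_E)}\sum_w\bigl(2n_wS_{t_w(P)}+n_wS_{2t_w(P)}\bigr)
=2f_P+f_{2P}.\qedhere
\]
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~$\ref{thm:r}$]
We must show that $\eta(P)\ge1/(48r^2)$. By Remark~\ref{rem:invariance},
extending $\KK$ changes neither $\eta(P)$ nor $Z(P)$, so we may assume that
$E[2]\subset E(\KK)$. Put
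\[
g=2f_P+f_{2P}.
\]
Corollary~\ref{cor:local} says that $\eta(P)>0$, so the points of
Lemma~\ref{lem:isog} satisfy $\eta(P_i)=2\eta(P)\ne\eta(P)$. Thus
Lemma~\ref{lem:two} gives $3\eta(P)\ge\langle f_P,f_{P_i}\rangle$. Adding
these three inequalities and using Lemma~\ref{lem:isog}(b), we obtain
\[
9\eta(P)\ge\langle f_P,g\rangle.
\]
By~\eqref{eqn:double} we have $f_{2P}(2z)=f_P(z)+f_P(z+\frac12)$. Doubling
and translation preserve the measure on $\RR/\ZZ$, so the triangle
inequality gives $\|f_{2P}\|\le2\|f_P\|$. Expanding
$\|f_{2P}\|^2=\|g-2f_P\|^2$, we conclude that
\[
36\eta(P)\ge4\langle f_P,g\rangle
=\|g\|^2+4\|f_P\|^2-\|f_{2P}\|^2\ge\|g\|^2.
\]

The set $Z(P)$ cuts $\RR/\ZZ$ into $r$ arcs, whose lengths
$\ell_1,\dots,\ell_r$ add up to~$1$. On each arc, $g$ is affine with slope
$3$. On an arc of length $\ell$, the integral of the square of such a
function is at least $\int_{-\ell/2}^{\ell/2}(3z)^2\,dz=\frac34\ell^3$.
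Hence by convexity,
\[
36\eta(P)\ge\frac34\sum_{i=1}^r\ell_i^3\ge\frac{3}{4r^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Let $d=\sum_wn_w=D\cdot h_\FF(j_E)$, and let $r=\#Z(P)$.

(a)\enspace The function $j_E$ has at most $d$ poles in $\KK$, so
$r\le4d$. Theorem~\ref{thm:r} gives
\[
\hhat_{E/\FF}(P)\ge\frac{h_\FF(j_E)}{48\cdot16\,d^2}
=\frac1{768\cdot h_\FF(j_E)\cdot D^2}.
\]

(b)\enspace Let $N=d^{1/3}\ge1$. At most $d/N=N^2$ poles have $n_w>N$, and
they contribute at most $4N^2$ elements to $Z(P)$. By~\eqref{eqn:tw}, the
remaining elements lie in the union of the groups $\frac1{2n}\ZZ/\ZZ$ for
$1\le n\le N$, which has at most $N(N+1)\le2N^2$ elements. So
$r\le6d^{2/3}$, and Theorem~\ref{thm:r} gives
\[
\hhat_{E/\FF}(P)\ge\frac{h_\FF(j_E)}{48\cdot36\,d^{4/3}}
=\frac1{1728\cdot h_\FF(j_E)^{1/3}\cdot D^{4/3}}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

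\bibitem{BP} M.~Baker and C.~Petsche, Global discrepancy and small points
on elliptic curves, \emph{Int. Math. Res. Not.} (2005), no.~61, 3791--3834.

\bibitem{David} S.~David, Points de petite hauteur sur les courbes
elliptiques, \emph{J. Number Theory} \textbf{64} (1997), 104--129.

\bibitem{Dob} E.~Dobrowolski, On a question of Lehmer and the number of
irreducible factors of a polynomial, \emph{Acta Arith.} \textbf{34} (1979),
391--401.

\bibitem{GG} Z.~Gao and K.~Gu, Uniformity in rational torsion and small
points on abelian varieties, arXiv:2608.22285.

\bibitem{GP} R.~Griffon and F.~Pazuki, Isogenies of elliptic curves over
function fields, \emph{Int. Math. Res. Not.} (2022).

\bibitem{HS88} M.~Hindry and J.~H. Silverman, The canonical height and
integral points on elliptic curves, \emph{Invent. Math.} \textbf{93}
(1988), 419--450.

\bibitem{HS90} M.~Hindry and J.~H. Silverman, On Lehmer's conjecture for
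elliptic curves, in \emph{S\'eminaire de Th\'eorie des Nombres, Paris
1988--1989}, Progr. Math. 91, Birkh\"auser, 1990, 103--116.

\bibitem{Laurent} M.~Laurent, Minoration de la hauteur de N\'eron--Tate, in
\emph{S\'eminaire de Th\'eorie des Nombres, Paris 1981--82}, Progr. Math.
38, Birkh\"auser, 1983, 137--151.

\bibitem{LY} N.~Looper and J.~W. Yap, Uniform boundedness of small points
on abelian varieties over function fields, arXiv:2603.23396.

\bibitem{Masser} D.~W. Masser, Counting points of small height on elliptic
curves, \emph{Bull. Soc. Math. France} \textbf{117} (1989), 247--265.

\bibitem{Mat} H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge
University Press, 1986.

\bibitem{Mello} J.~Mello, An elliptic Lehmer bound of exponent one at a
supersingular prime, arXiv:2611.32749.

\bibitem{Pacheco} A.~Pacheco, Analogues of Lehmer's conjecture in positive
characteristic, arXiv:math/0011102.

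\bibitem{Shioda} T.~Shioda, On the Mordell--Weil lattices, \emph{Comment.
Math. Univ. St. Pauli} \textbf{39} (1990), 211--240.

\bibitem{ATAEC} J.~H. Silverman, \emph{Advanced Topics in the Arithmetic of
Elliptic Curves}, Grad. Texts in Math. 151, Springer, 1994.

\bibitem{AEC} J.~H. Silverman, \emph{The Arithmetic of Elliptic Curves},
2nd ed., Grad. Texts in Math. 106, Springer, 2009.

\bibitem{Sil24} J.~H. Silverman, A Lehmer-type lower bound for the
canonical height on elliptic curves over function fields, arXiv:2402.14771.

\bibitem{Tate} J.~Tate, A review of non-Archimedean elliptic functions, in
\emph{Elliptic Curves, Modular Forms, \& Fermat's Last Theorem (Hong Kong,
1993)}, International Press, 1995, 162--184.

\end{thebibliography}

\end{document}
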